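# A Short Proof of the Collusion Thresholds in Peer Prediction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit collusion by groups of bounded size in the peer prediction mechanism. Han, Schoenebeck, Tao, and Xia determined the largest $k$ for which truthful reporting is an ex-ante Bayesian $k$-strong equilibrium and, for sufficiently many agents, the largest $k$ for which it is a Bayesian $k$-strong equilibrium. We give short proofs of both theorems from one formula for the gain of a deviator. For the first theorem, we compare the cost of each lie with its value to the rest of the group. For the second, we examine the member who lies most often. This argument also removes the assumption on the number of agents: both thresholds are exact for every $n\ge 2$.

## 1 Introduction

Peer prediction [7] elicits information that cannot be verified by scoring each agent's report against the reports of others. A single agent loses by lying. A group may gain, because the lie of one member changes the scores of the other members.

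**Example 1 (A lie and its side effects).** Workers label an image as $h$ or $\ell$, and agreement is rewarded. A worker who sees $\ell$ and reports $h$ predicts the honest workers less well. The same report raises the payment of every accomplice who also reports $h$. With enough accomplices, the second effect can outweigh the first.

Han, Schoenebeck, Tao, and Xia [3] found exactly how many accomplices are needed, under two solution concepts. In the ex-ante concept, a deviation must be acceptable to each member on average over the member's signal. In the interim concept, it must be acceptable on each signal separately. Both thresholds come from the simplest collusion, in which the whole group always gives the same report. Almost all the work lies in excluding the other deviations, where members may randomize in different ways. In the interim case, this takes a long case analysis that applies only to large populations. This raises the following question.

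> **Is there a direct reason why no collusion succeeds with fewer members than a constant report needs?**

### 1.1 Our Contribution

We give such a reason for each solution concept, and so reprove both main theorems of [3]. The proofs are self-contained and handle arbitrary asymmetric mixed strategies directly.

Lemma 1 splits the gain of a deviator into the cost of her own lies and the effect of the lies of others. In the ex-ante case (Theorem 1), we sum over the group. Below the threshold, each lie costs the liar at least as much as it can bring to all the other members together.

In the interim case (Theorem 2), we fix a signal and take the member who lies most often on it. Below the threshold, even she cannot profit from her peers' moving away from that signal. It follows that every member who sees the signal needs her peers to report it at least as often as they would truthfully. Only truthful peers can meet this requirement for both signals.

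No step is approximate, so Theorem 2 holds for all $n\ge2$. The version in [3] assumes $n\ge n_0$, where the explicit $n_0$ depends on the prior and the scoring rule.

### 1.2 Related Work

The closest work is [3], and we know of no other proof of its two theorems. Its ex-ante proof replaces the deviators' strategies by their average, establishes convexity through a Hessian computation, and checks four extreme strategies. Its interim proof first treats symmetric deviations by covering the strategy square with two triangles. It then compares a general deviation with its average up to an error of $O(1/n)$, and separately analyzes the corners where this error matters.

The solution concepts, the thresholds, and the constant deviations that show tightness are all due to [3]. So is the plan of bounding the group's total utility in the ex-ante case. The product form in our Lemma 1 also occurs within the corner analysis of [3, Appendix D], and we rederive it here. What we add are the two arguments in Steps 2 and 3 below, which replace the averaging, the convexity, and the error estimates. Charging costs and choosing an extremal element are, of course, standard devices.

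Stability against groups goes back to Aumann [2]. Abraham et al. [1] study groups of bounded size, and Han et al. [4] apply the ex-ante concept of [3] to voting. In peer prediction, Jurca and Faltings [5] design payments that resist full and partial coalitions playing pure strategies. Kong, Ligett, and Schoenebeck [6] design payments under which truth-telling is focal among the equilibria. We use no result from these papers.

## 2 Preliminaries

We use the model of [3]. The signal set is $\{\ell,h\}$, and $\bar s$ denotes the signal other than $s$.

**Proper scoring rule.** A scoring rule assigns a real score $PS(t,\mathbf p)$ to an outcome $t$ and a predicted distribution $\mathbf p$. It is *strictly proper* if $\mathbb E_{t\sim\mathbf p}[PS(t,\mathbf p)-PS(t,\mathbf p')]>0$ whenever $\mathbf p'\ne\mathbf p$.

### 2.1 Peer Prediction Mechanism

Each of $n\ge 2$ agents privately observes a signal. The common prior is invariant under permutations of the agents. Let $q(s)>0$ be the probability that a given agent observes $s$. Let $q(t\mid s)$ be the probability that another agent then observes $t$, and write $\mathbf q_s=q(\cdot\mid s)$. By symmetry,

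$$\sum_s q(s)\,q(t\mid s)=q(t). \tag{1}$$

The model assumes $q(h\mid h)>q(h\mid\ell)>0$ and $q(\ell\mid h)>0$. Hence all four conditional probabilities are positive, and

$$\gamma:=q(h\mid h)-q(h\mid \ell)=q(\ell\mid\ell)-q(\ell\mid h)>0. \tag{2}$$

Fix a strictly proper scoring rule $PS$. When the reports are $a_1,\dots,a_n\in\{\ell,h\}$, agent $i$ receives

$$\frac1{n-1}\sum_{j\ne i}PS(a_j,\mathbf q_{a_i}).$$

We describe a strategy of agent $i$ by two *lying probabilities* $x_i^\ell,x_i^h\in[0,1]$: on signal $s$, she reports $\bar s$ with probability $x_i^s$. Agents randomize independently. In the truthful profile $\Sigma^*$, all lying probabilities are zero.

### 2.2 (Ex-ante) Bayesian *k*-Strong Equilibrium

Let $u_i(\Sigma\mid s)$ be the expected payment of agent $i$ under a profile $\Sigma$, conditioned on her signal being $s$. A *deviation* by a group $D$ is a profile $\Sigma$ in which all agents outside $D$ are truthful. The *interim gains* and the *ex-ante gain* of a member $i\in D$ are

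$$g_i(s)=u_i(\Sigma\mid s)-u_i(\Sigma^*\mid s),\qquad g_i=\sum_s q(s)\,g_i(s).$$

**Definition 1** ([3]). Truthful reporting is an *ex-ante Bayesian $k$-strong equilibrium* if no group $D$ of at most $k$ agents has a deviation in which the gains $g_i$, for $i\in D$, are all nonnegative and not all zero.

**Definition 2** ([3]). Truthful reporting is a *Bayesian $k$-strong equilibrium* if no group $D$ of at most $k$ agents has a deviation in which the gains $g_i(s)$, for $i\in D$ and $s\in\{\ell,h\}$, are all nonnegative and not all zero.

Under either definition, a deviation with the stated property is said to *succeed*.

## 3 Dichotomies on Equilibria

The thresholds depend on two numbers for each signal $s$:

$$L_s=\mathbb E_{t\sim\mathbf q_s}\big[PS(t,\mathbf q_s)-PS(t,\mathbf q_{\bar s})\big],\qquad M_s=PS(\bar s,\mathbf q_{\bar s})-PS(s,\mathbf q_{\bar s}).$$

The number $L_s$ is the loss from lying on signal $s$ when the peer is truthful. Strict properness gives $L_s>0$. The number $M_s$ is what an agent reporting $\bar s$ gains when her peer's report changes from $s$ to $\bar s$. It may be negative.

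**Theorem 1.** *For every $n\ge2$ and every strictly proper scoring rule, let*

$$k_E=\min\left(\{n\}\cup\left\{\left\lfloor\frac{(n-1)L_s}{M_s}\right\rfloor+1\;:\;M_s>0\right\}\right).$$

*For $1\le k\le n$, truthful reporting is an ex-ante Bayesian $k$-strong equilibrium if and only if $k\le k_E$.*

**Theorem 2.** *For every $n\ge2$ and every strictly proper scoring rule, let*

$$k_B=\min\left(\{n\}\cup\left\{\left\lceil\frac{(n-1)L_s}{q(s\mid s)\,M_s}\right\rceil\;:\;M_s>0\right\}\right).$$

*For $1\le k\le n$, truthful reporting is a Bayesian $k$-strong equilibrium if and only if $k\le k_B$.*

These are the thresholds in Theorems 1 and 2 of [3]. That paper indexes by the false report, so our terms for $s=\ell$ are its $k_E^h$ and $k_B^h$, and our terms for $s=h$ are its $k_E^\ell$ and $k_B^\ell$.

**Example 2.** The running instance of [3] has $q(h\mid h)=0.8$, $q(\ell\mid\ell)=0.6$, and the Brier rule $PS(t,\mathbf p)=2p(t)-\mathbf p\cdot\mathbf p$. Here $L_\ell=L_h=0.32$, $M_\ell=1.2$, and $M_h=0.4$. For $n=100$ we get $k_E=27$ and $k_B=44$. For $n=10$, which violates the size conditions of [3, Appendix D], we get $k_E=3$ and $k_B=4$.

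### 3.1 The Gain of a Deviator

Fix a deviation by a nonempty group $D$, and let $\kappa=(|D|-1)/(n-1)$. For $i\in D$ and a signal $s$, define

$$c_i^s=x_i^sM_s-(1-x_i^s)M_{\bar s},\qquad y_i^s=\frac1{n-1}\sum_{j\in D\setminus\{i\}}\Big(q(s\mid s)\,x_j^s-q(\bar s\mid s)\,x_j^{\bar s}\Big).$$

Given that $i$ observes $s$, the number $y_i^s$ is the net probability that the deviation moves from report $s$ to report $\bar s$ for a random peer. The number $c_i^s$ is the value of this movement to $i$, per unit of probability.

**Lemma 1.** *For every $i\in D$ and every signal $s$,*

$$g_i(s)=c_i^s\,y_i^s-L_s\,x_i^s. \tag{3}$$

*Moreover, $c_i^s$ increases with $x_i^s$, and $-M_{\bar s}\le c_i^s\le M_s$.*

*Proof.* Condition on $i$ observing $s$. First let $i$ alone switch to her new strategy. Her expected payment changes by $-L_sx_i^s$.

Now let the other members switch. The probability that a member $j$ reports $\bar s$ changes by $q(s\mid s)x_j^s-q(\bar s\mid s)x_j^{\bar s}$. Changing a peer's report from $s$ to $\bar s$ changes the score of $i$ by $M_s$ if she reports $\bar s$, and by $-M_{\bar s}$ if she reports $s$. Given her signal, her report is independent of the peer's. So this second switch adds $c_i^sy_i^s$, which proves (3).

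Finally, expanding the definitions and using (2) gives $L_h+L_\ell=\gamma\,(M_h+M_\ell)$. Thus $M_h+M_\ell>0$, and $c_i^s$ increases from $-M_{\bar s}$ to $M_s$ as $x_i^s$ goes from $0$ to $1$. ∎

In particular, suppose that all members always report $\bar s$, so that $x_i^s=1$ and $x_i^{\bar s}=0$ for all $i\in D$. Then (3) and (1) give

$$g_i(s)=\kappa\,q(s\mid s)M_s-L_s,\qquad g_i(\bar s)=\kappa\,q(s\mid\bar s)M_s,\qquad g_i=q(s)\,(\kappa M_s-L_s). \tag{4}$$

### 3.2 Proof of Theorem 1

Since $|D|$ is an integer and $L_s>0$, the inequality $|D|\le k_E$ is equivalent to

$$\kappa M_s\le L_s\quad\text{for both signals } s. \tag{5}$$

**Step 1: groups larger than $k_E$ succeed.** If (5) fails for $s$, let all members always report $\bar s$. By (4), every $g_i$ is positive.

**Step 2: all other groups fail.** Assume (5) and take any deviation by $D$. Using $c_i^s\le M_s$ and $-c_i^s\le M_{\bar s}$ in (3), we get

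$$g_i(s)\le-L_sx_i^s+\frac1{n-1}\sum_{j\in D\setminus\{i\}}\ \sum_t q(t\mid s)\,M_t\,x_j^t .$$

Multiply by $q(s)$ and sum over $s$ and over $i\in D$. Each member $j$ is a peer of $|D|-1$ other members, so (1) and (5) give

$$\sum_{i\in D}g_i\le\sum_{j\in D}\sum_t q(t)\,x_j^t\,(\kappa M_t-L_t)\le0 .$$

Hence the gains cannot be all nonnegative and not all zero. ∎

### 3.3 Proof of Theorem 2

An integer $d$ satisfies $d\le\lceil z\rceil$ exactly when $d-1<z$. Therefore $|D|\le k_B$ is equivalent to

$$\kappa\,q(s\mid s)M_s<L_s\quad\text{for both signals } s. \tag{6}$$

**Step 1: groups larger than $k_B$ succeed.** If (6) fails for $s$, then $\kappa M_s>0$. Let all members always report $\bar s$. By (4), every member has $g_i(s)\ge0$ and $g_i(\bar s)>0$.

For the converse, assume (6) and take a deviation by $D$ in which all interim gains are nonnegative. By (3), this means

$$c_i^s\,y_i^s\ge L_s\,x_i^s\ge0\quad\text{for all } i\in D\text{ and both signals } s. \tag{7}$$

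We show that the deviation is $\Sigma^*$ itself.

**Step 2: $y_i^s\le0$ for all $i\in D$ and both signals $s$.** Fix $s$, and choose $m\in D$ with the largest $x_m^s$. By the definition of $y_i^s$,

$$y_i^s\le\kappa\,q(s\mid s)\,x_m^s\quad\text{for all } i\in D.$$

This settles the case $x_m^s=0$, so assume $x_m^s>0$. If $c_m^s\ge0$, then Lemma 1 and (6) give

$$c_m^s\,y_m^s\le c_m^s\,\kappa\,q(s\mid s)\,x_m^s\le M_s\,\kappa\,q(s\mid s)\,x_m^s<L_s\,x_m^s,$$

contrary to (7). Thus $c_m^s<0$. By the monotonicity in Lemma 1, every member has $c_i^s\le c_m^s<0$, and then (7) forces $y_i^s\le0$.

**Step 3: nobody lies.** Fix $i\in D$. Adding the two inequalities from Step 2 and using (2), we obtain

$$0\ge y_i^h+y_i^\ell=\frac{\gamma}{n-1}\sum_{j\in D\setminus\{i\}}\big(x_j^h+x_j^\ell\big).$$

Since $\gamma>0$, all members other than $i$ are truthful. Hence $y_i^h=y_i^\ell=0$, and (7) shows that $i$ is truthful too. All gains are therefore zero, and the deviation does not succeed. ∎

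## 4 Other Applications and Future Directions

**Other payment rules.** Strict properness entered the proofs only through $L_\ell>0$ and $L_h>0$. Both theorems therefore hold when $PS(a_j,\mathbf q_{a_i})$ is replaced by any $2\times2$ payment table under which truth-telling is a strict best response to a truthful peer. Output agreement is an example, provided that $q(s\mid s)>1/2$ for both signals.

**More signals.** Step 2 of Theorem 2 relies on there being only one way to lie on each signal, so that the members can be ordered by how often they lie. With three or more signals there is no such ordering, and we leave the exact thresholds in that setting open.
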